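\documentclass[11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\SQ}{\mathrm{S}^{\mathrm{Q}}}
\newcommand{\SME}{\mathrm{S}^{\mathrm{ME}}}
\newcommand{\SNS}{\mathrm{S}^{\mathrm{NS}}}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}

\begin{document}

\title{Optimal Channel Coding with Entanglement: Beyond $1-e^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman and Fawzi proved that, for one use of a classical channel, some code achieves a fraction $1-e^{-1}\approx 0.632$ of the success probability attainable with a non-signaling box. For entanglement-assisted codes the same fraction is known for every channel with classical output, while the known multiplicative guarantees for quantum outputs deteriorate with the dimension. We observe that entanglement lets the sender and the receiver use codewords that are independent in the sense of free probability. This is the basis for the first of three results:
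\begin{enumerate}
\item For every quantum channel, entanglement achieves a fraction $\frac{64}{9\pi^2}\approx 0.7205$ of the non-signaling success probability. This is new even for classical channels. For classical-quantum channels a maximally entangled state suffices, and for this resource the constant is optimal, as is our whole tradeoff between success probability and number of messages.
\item Without assistance, a greedy algorithm achieves more than half of the non-signaling success probability of any classical-quantum channel.
\item There are classical channels for which entanglement raises the success probability from $1-e^{-1}+o(1)$ to $1$. The bound of Barman and Fawzi on the advantage of entanglement is therefore tight.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $\Sc(\cN,k)$ be the largest probability with which one of $k$ equiprobable messages can be recovered after a single use of a channel $\cN$. Write $\SQ(\cN,k)$ and $\SNS(\cN,k)$ for the same quantity when the sender and the receiver share entanglement or a non-signaling box, so that $\Sc\le\SQ\le\SNS$. The last of these is the value of a semidefinite program, and it is essentially the meta-converse of finite blocklength information theory~\cite{Mat12,MW14,OB25}. One would like to know how much of this value a physical code can attain.

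For a classical channel $W$, the main theorem of Barman and Fawzi~\cite{BF18} is the inequality
\begin{align}\label{eq:bf}
\Sc(W,\ell)\ge\beta(k,\ell)\,\SNS(W,k),\qquad \beta(k,\ell)=\frac k\ell\left(1-\Big(1-\frac1k\Big)^{\ell}\right).
\end{align}
The factor is tight, and $\beta(k,k)$ decreases to $1-e^{-1}$. Fawzi, Seif and Szil\'agyi~\cite{FSS19} treated classical-quantum channels, with a multiplicative loss that is logarithmic in the size of the channel. Oufkir and Berta~\cite{OB25} proved $\SQ(\cN,\ell)\ge\beta(k,\ell)\SNS(\cN,k)$ when the input is quantum and the output is classical. For general channels they obtained an additive loss of $5\sqrt{\ell/k}$ and a multiplicative loss that depends on the dimensions. Their argument for the factor $\beta$ needs the tests for different messages to commute. We find that it is better to make these tests noncommuting on purpose.

Our results are the following.
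\begin{itemize}
\item For every quantum channel (Theorem~\ref{thm:main}),
\begin{align}\label{eq:intro}
\SQ(\cN,\ell)\ge\gamma(\ell/k)\,\SNS(\cN,k),
\end{align}
where $\gamma$ is an explicit function with $\gamma(1)=\frac{64}{9\pi^2}$ and $\gamma(\lambda)=1-\frac\lambda4+O(\lambda^2)$. We have $\gamma(\ell/k)>\beta(k,\ell)$ whenever $3\le\ell\le k$. In particular, $\SQ$ can be approximated within a factor $0.72$ in polynomial time, whereas approximating $\Sc$ within any constant above $1-e^{-1}$ is NP-hard~\cite{BF18}.

For channels with classical input, our code uses only a maximally entangled state. For such codes $\gamma(\lambda)$ is the best possible constant at every $\lambda>0$ (Theorem~\ref{thm:tight}). We do not prove that it remains optimal when arbitrary entangled states are allowed.

\item For a classical-quantum channel $W$, a greedy algorithm shows that $\Sc(W,\ell)\ge\frac{k}{k+\ell-1}\SNS(W,k)$ (Proposition~\ref{prop:greedy}). This removes the dependence on the size of the channel in~\cite{FSS19}. Related estimates, up to universal constants, for the $L_1(\ell_\infty)$ norm of independent copies are known in operator space theory~\cite{JP10}. We do not use them.

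\item By~\eqref{eq:bf}, entanglement improves the success probability of a classical channel by a factor of at most $\frac1{1-e^{-1}}$. In~\cite{BF18} this factor is shown to be tight for non-signaling boxes. We show that it is already tight for entanglement (Theorem~\ref{thm:game}). Earlier examples of an advantage appear in~\cite{CLMW10,PLMKR11,HMSW13}.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:sdp} describes the semidefinite relaxation and its greedy rounding. Section~\ref{sec:ent} contains the proof of~\eqref{eq:intro} and of its tightness. Section~\ref{sec:game} returns to classical channels.

\section{Optimal channel coding and its semidefinite relaxation}\label{sec:sdp}

All channels and shared states are finite dimensional. An entanglement-assisted code for a channel $\cN$ from $A$ to $B$ has three parts: a shared state, for each message an encoding channel from the sender's share to $A$, and a measurement $\{\Lambda_i\}$ on $B$ and the receiver's share. It is enough to require $\Lambda_i\ge0$ and $\sum_i\Lambda_i\le1$. The supremum of the average success probability over codes with $\ell$ messages is $\SQ(\cN,\ell)$. We write $\SME(\cN,\ell)$ if the shared state must be maximally entangled, of any dimension. Shared randomness changes none of these values, since it can be fixed to its best outcome.

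Throughout, $k\ge2$ and $p=1/k$. If $J_{RB}$ is the unnormalized Choi matrix of $\cN$, then~\cite{WXD18} (see also~\cite[Section 2.2]{OB25})
\begin{align}\label{eq:sdp}
\SNS(\cN,k)=\max\big\{\tr(J\Gamma)\ :\ \rho_R\text{ a state},\quad 0\le\Gamma_{RB}\le\rho_R\ox1_B,\quad \tr_R\Gamma=p\,1_B\big\}.
\end{align}
A classical-quantum channel $W$ maps each $x$ in a finite set to a state $W_x$. In this case dephasing $R$ preserves the constraints and the objective, so
\begin{align}\label{eq:sdp-cq}
\SNS(W,k)=\max\Big\{\sum_x\pi_x\tr(T_xW_x)\ :\ \pi\text{ a distribution},\quad 0\le T_x\le1,\quad \sum_x\pi_xT_x=p\,1\Big\}.
\end{align}
We will use~\eqref{eq:sdp} in the form of a projective test.

\begin{lemma}\label{lem:test}
There are a system $R$, a state $\phi_{RA}$ and a projection $T_{RB}$ such that, with $\rho=\phi_R$ and $\sigma=(\id\ox\cN)(\phi)$,
\begin{align}\label{eq:test}
\tr(T\sigma)=\SNS(\cN,k)\qquad\text{and}\qquad\tr_R(\rho\, T)=p\,1_B .
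\end{align}
For a classical-quantum channel, $\phi$ can be taken to be classical.
\end{lemma}
\begin{proof}
Take an optimal pair $(\rho,\Gamma)$. The vector $\sum_a\rho^{1/2}|a\rangle\ox|a\rangle$ and the operator $T'=\rho^{-1/2}\Gamma\rho^{-1/2}$, with inverses taken on the support, satisfy~\eqref{eq:test} and $0\le T'\le1$. In the classical-quantum case use instead $\sum_x\pi_x\proj{xx}$ and $T'=\sum_x\proj x\ox T_x$. By the spectral theorem, $T'=\sum_c\alpha_cT^c$ is a finite convex combination of projections. Append to $R$ a register in the state $\sum_c\alpha_c\proj c$ and let $T=\sum_c\proj c\ox T^c$.
\end{proof}

Before turning to entanglement, we round~\eqref{eq:sdp-cq} to an unassisted code. The decoder is sequential. Each new test is weakened so as to limit the disturbance it causes to the others.

\begin{proposition}\label{prop:greedy}
For every classical-quantum channel $W$ and every $\ell\ge1$,
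\[
\Sc(W,\ell)\ge\frac{k}{k+\ell-1}\,\SNS(W,k).
\]
Such a code can be built greedily from an optimal solution of~\eqref{eq:sdp-cq}.
\end{proposition}
\begin{proof}
Let $v=\SNS(W,k)$. Suppose that we have codewords $x_1,\dots,x_r$ and a decoder with $f:=\sum_{i\le r}\tr(\Lambda_iW_{x_i})\ge\frac{kr}{k+r-1}v$. This holds trivially for $r=0$. Put $u=\frac k{k+r}$ and $K_x=1-uT_x$. To add the codeword $x$, give it the operator $1-K_x^2\ge(2u-u^2)T_x$ and replace each $\Lambda_i$ by $K_x\Lambda_iK_x$. The new operators sum to at most $1$. For $x$ drawn from $\pi$,
\[
\E\,K_x\Lambda_iK_x\ge(\E K_x)\Lambda_i(\E K_x)=(1-pu)^2\Lambda_i ,
\]
because the difference is $\E\,(K_x-\E K_x)\Lambda_i(K_x-\E K_x)$. Hence the best choice of $x$ gives a new total of at least
\[
(2u-u^2)v+(1-pu)^2f\ \ge\ \frac{k(k+2r)+kr(k+r-1)}{(k+r)^2}\,v=\frac{k(r+1)}{k+r}\,v .
\]
Stop after $\ell$ steps and divide by $\ell$.
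\end{proof}

\section{Channel coding with entanglement}\label{sec:ent}

The Marchenko--Pastur law of rate $\lambda>0$ is
\[
\mu_\lambda=(1-\lambda)_+\,\delta_0+\frac{\sqrt{(4\lambda-(t-1-\lambda)^2)_+}}{2\pi t}\,dt .
\]
For $s>0$, its Stieltjes transform $g=g_\lambda(s)=\int\frac{d\mu_\lambda(t)}{s+t}$ is the positive solution of
\begin{align}\label{eq:mp}
sg+\lambda\frac{g}{1+g}=1 ,
\end{align}
see~\cite[Lecture 12]{NS06}. Define
\[
m(\lambda)=\frac1\lambda\int\sqrt t\,d\mu_\lambda(t)\qquad\text{and}\qquad\gamma(\lambda)=m(\lambda)^2 .
\]
For example, $m(1)=\frac1{2\pi}\int_0^4\sqrt{4-t}\,dt=\frac8{3\pi}$.

\begin{theorem}\label{thm:main}
For every quantum channel $\cN$ and all integers $k\ge2$ and $\ell\ge1$,
\[
\SQ(\cN,\ell)\ge\gamma(\ell/k)\,\SNS(\cN,k).
\]
In particular $\frac{64}{9\pi^2}\SNS(\cN,k)\le\SQ(\cN,k)\le\SNS(\cN,k)$. For classical-quantum channels the same bounds hold with $\SME$ in place of $\SQ$.
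\end{theorem}

\begin{theorem}\label{thm:tight}
Let $\lambda>0$ and let $\ell_k$ be positive integers with $\ell_k/k\to\lambda$. There are classical-quantum channels $W^{(k)}$ such that $\SNS(W^{(k)},k)\to1$ and $\SME(W^{(k)},\ell_k)\to\gamma(\lambda)$ as $k\to\infty$.
\end{theorem}

\paragraph{Comments on the proof}
As in~\cite{OB25}, we start from position-based coding~\cite{AJW19}, in which each message has its own copy of $\phi$. We give each message many copies, and the sender selects one by measuring half of a maximally entangled state in a basis that depends on the message. If these bases are mutually unbiased, the tests for different messages become asymptotically free, whatever the channel. The square-root measurement~\cite{HW94} can then be analyzed through a single scalar distribution. The number $\frac{64}{9\pi^2}$ is familiar from Montanaro's analysis of this measurement for $d$ random pure states in dimension $d$~\cite{Mon07}. Our code reproduces that behavior over an arbitrary channel.

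\paragraph{Comments on the ratio}
In Appendix~\ref{app:gamma} we show that $\gamma(\lambda)=\gamma(1/\lambda)/\lambda$ and that
\begin{align}\label{eq:series}
m(\lambda)=1-\sum_{j\ge1}\binom{-1/2}{j}^2\frac{\lambda^j}{(2j-1)(j+1)}=1-\frac\lambda8-\frac{\lambda^2}{64}-\cdots\qquad(0<\lambda\le1).
\end{align}
In particular $\gamma$ is continuous. We also check there that, for $3\le\ell\le k$,
\begin{align}\label{eq:compare}
\gamma(\ell/k)\ \ge\ 1-0.287\,\frac\ell k\ >\ 1-\frac8{27}\,\frac\ell k\ \ge\ \beta(k,\ell).
\end{align}
For large $\ell/k$ the comparison is reversed: $3\gamma(3)\le(23/24)^2<1-e^{-3}$. So Theorem~\ref{thm:tight} also shows that~\eqref{eq:bf} is false for some classical-quantum channels when $\ell=3k$.

\subsection{An inequality for free projections}

Let $q_1,\dots,q_n$ be free projections of trace $p$, generating a von Neumann algebra $\cA$ with faithful tracial state $\tau$. Freeness means that
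\[
\tau\big((q_{x_1}-p)\cdots(q_{x_r}-p)\big)=0
\]
whenever $r\ge1$ and neighboring indices differ~\cite{NS06}. Let $\cA$ act on $L^2(\cA,\tau)$ by left multiplication, and let $\Omega$ be the vector given by the identity. Both theorems rely on the next lemma, which is a variant of the estimate behind Lehner's formula for norms of free operators~\cite{Leh99}.

\begin{lemma}\label{lem:free}
If $H_1,\dots,H_n$ are Hermitian $D\times D$ matrices with $H_x>-1$, then
\[
1+\sum_x\Big(H_x\ox q_x-p\,\frac{H_x}{1+H_x}\ox1\Big)\ \ge\ 1\ox\proj\Omega .
\]
Consequently, every invertible $Z\in M_D\ox\cA$ that dominates the left side satisfies $(\id\ox\tau)(Z^{-1})\le1$.
\end{lemma}
\begin{proof}
Let $\xi_x=(q_x-p)/\sqrt{p(1-p)}$. By freeness, the words $\xi_{x_1}\cdots\xi_{x_r}\Omega$ with $r\ge0$ and distinct neighboring indices form an orthonormal basis. Let $\Pi_x$ project onto the words that begin with $x$, so that $\sum_x\Pi_x=1-\proj\Omega$.

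Fix $x$. The space is the orthogonal sum of the planes spanned by $w$ and $\xi_xw$, where $w$ ranges over the words that do not begin with $x$. On each plane, $q_x$ projects onto $(\sqrt p,\sqrt{1-p})$ and $\Pi_x$ projects onto $(0,1)$. For real $t>-1$, the matrix of $tq_x+\Pi_x$ therefore has trace $1+t$ and determinant $pt$. Each eigenvalue $z$ satisfies $(1+t)z=pt+z^2\ge pt$. Diagonalizing $H_x$, we obtain
\[
H_x\ox q_x+1\ox\Pi_x\ge p\frac{H_x}{1+H_x}\ox1,
\]
and summing over $x$ proves the inequality. For the last claim, apply to $V=1\ox|\Omega\rangle$ the fact that $Z\ge VV^*$ implies $V^*Z^{-1}V\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} via mutually unbiased bases}

Take $\phi,T,\rho,\sigma$ from Lemma~\ref{lem:test}. Let $d\ge\ell$ be prime. Then $\CC^d$ has orthonormal bases $\{e^i_j\}_{j\in[d]}$, one for each $i\in[\ell]$, with $|\langle e^i_j|e^a_b\rangle|=d^{-1/2}$ whenever $i\ne a$~\cite{WF89}.

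The parties share a maximally entangled state on $C'C$, of local dimension $d$, and a copy of $\phi$ on $R_{ij}A_{ij}$ for every $(i,j)\in[\ell]\times[d]$. The receiver holds $C$ and all the $R_{ij}$. To send $i$, the sender measures $C'$ in the complex conjugate of the $i$th basis. On outcome $j$, she feeds $A_{ij}$ into the channel. The receiver then has $e^i_j$ on $C$, the state $\sigma$ on $R_{ij}B$, and $\rho$ on each other $R_{ab}$.

For an operator $X$ on the receiver's systems, define an operator on $R_{ij}B$ by
\[
\cE_{ij}(X)=\langle e^i_j|\,\tr_{\ne ij}\big(\rho^{\ox(\ell d-1)}X\big)\,|e^i_j\rangle ,
\]
where the copies of $\rho$ and the partial trace refer to the $R_{ab}$ with $(a,b)\ne(i,j)$. The map $\cE_{ij}$ is unital and completely positive. Given $i$ and $j$, a measurement operator $\Lambda$ has probability $\tr(\sigma\,\cE_{ij}(\Lambda))$. Let $T_{ij}$ denote $T$ acting on $R_{ij}B$. The test for message $i$ is the projection
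\[
T_i=\sum_{j}\proj{e^i_j}\ox T_{ij}.
\]

\begin{lemma}\label{lem:mub}
Let $q_1,\dots,q_\ell$ be free projections of trace $p$, and let $w$ be a fixed polynomial in $\ell$ noncommuting variables. Then, uniformly in $i$ and $j$,
\[
\big\|\cE_{ij}\big(T_i\,w(T_1,\dots,T_\ell)\big)-k\,\tau\big(q_i\,w(q_1,\dots,q_\ell)\big)\,T_{ij}\big\|=O(d^{-1/2}).
\]
\end{lemma}
\begin{proof}
Using only the relations $q_a^2=q_a$, write $q_iw(q)$ as a linear combination of $q_i$ and of products $q_i(q_{a_1}-p)\cdots(q_{a_r}-p)$ in which $r\ge1$, $a_1\ne i$, and neighboring indices differ. These products have trace zero by freeness, so the coefficient of $q_i$ is $k\,\tau(q_iw(q))$. The same expansion holds for the projections $T_a$.

From the definitions, $\cE_{ij}(T_iX)=T_{ij}\cE_{ij}(X)$ and $\cE_{ij}(XT_i)=\cE_{ij}(X)T_{ij}$. Thus $\cE_{ij}(T_i)=T_{ij}$. In the other terms we can pull out the first factor, and also the last one if $a_r=i$. It remains to bound $\cE_{ij}\big((T_{a_1}-p)\cdots(T_{a_r}-p)\big)$ when $r\geq 1$, neighboring indices differ and $a_1,a_r\ne i$. This operator equals
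\[
\sum_{b_1,\dots,b_r}\langle e^i_j|e^{a_1}_{b_1}\rangle\langle e^{a_1}_{b_1}|e^{a_2}_{b_2}\rangle\cdots\langle e^{a_r}_{b_r}|e^i_j\rangle\ \tr_{\ne ij}\Big(\rho^{\ox(\ell d-1)}(T_{a_1b_1}-p)\cdots(T_{a_rb_r}-p)\Big).
\]
Each product of inner products has modulus $d^{-(r+1)/2}$, and each partial trace has norm at most $1$. If some pair $(a,b)\ne(i,j)$ occurs exactly once among the $(a_t,b_t)$, then only one factor acts on $R_{ab}$, and the term vanishes by~\eqref{eq:test}. A surviving term thus involves at most $r/2$ distinct pairs other than $(i,j)$. There are $O(d^{r/2})$ such terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=\ell/k$ and $\Sigma=\sum_iT_i$. Let $h$ be a real polynomial with $t\,h(t)^2\le1$ on $[0,\ell]$. The operators $\Lambda_i=h(\Sigma)T_ih(\Sigma)$ are positive and sum to $\Sigma h(\Sigma)^2\le1$, so they define a decoder.

Let $\nu$ be the spectral distribution of $q_1+\dots+q_\ell$. By symmetry,
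\[
c_h:=k\,\tau\big(q_i\,h(q_1+\dots+q_\ell)\big)=\frac1\lambda\int t\,h(t)\,d\nu(t).
\]
We have $\Lambda_i=X^*X$ with $X=T_ih(\Sigma)$. The Kadison--Schwarz inequality and Lemma~\ref{lem:mub} give
\[
\cE_{ij}(\Lambda_i)\ \ge\ \cE_{ij}(X)^*\cE_{ij}(X)\ \ge\ c_h^2\,T_{ij}-O(d^{-1/2}).
\]
Taking the trace against $\sigma$ and letting $d\to\infty$ yields $\SQ(\cN,\ell)\ge c_h^2\,\SNS(\cN,k)$. For $\eps>0$, every sufficiently good uniform approximation of $(t+\eps)^{-1/2}$ on $[0,\ell]$ is an admissible $h$. Letting $\eps\to0$, we obtain
\begin{align}\label{eq:binomial}
\SQ(\cN,\ell)\ge\Big(\frac1\lambda\int\sqrt t\,d\nu(t)\Big)^2\,\SNS(\cN,k).
\end{align}

To compare $\nu$ with $\mu_\lambda$, fix $s>0$ and apply Lemma~\ref{lem:free} with $n=\ell$, $D=1$ and $H_x=g=g_\lambda(s)$. By~\eqref{eq:mp}, the left side in the lemma is $g\,(s+\sum_iq_i)$. Hence $\int\frac{d\nu}{s+t}\le g$, which is equivalent to $\int\frac t{s+t}\,d\nu\ge\int\frac t{s+t}\,d\mu_\lambda$. Since
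\begin{align}\label{eq:sqrt}
\sqrt t=\frac1\pi\int_0^\infty\frac t{s+t}\,\frac{ds}{\sqrt s}=\frac1{2\pi}\int_0^\infty\log\Big(1+\frac ts\Big)\frac{ds}{\sqrt s},
\end{align}
the factor in~\eqref{eq:binomial} is at least $\gamma(\lambda)$.

For a classical-quantum channel the copies of $\phi$ are shared randomness. The only entanglement used is then the maximally entangled state on $C'C$.
\end{proof}

\subsection{Tightness: proof of Theorem~\ref{thm:tight}}

We use a channel whose outputs are already asymptotically free. The difficulty is that different messages may use the same inputs, with an entangled state of unbounded dimension, so the states that the receiver must distinguish need not be free. In this subsection, $\tau$ denotes the normalized trace on any matrix algebra and on $M_D\ox\cA$. We write $\ell=\ell_k$, $m=m(\lambda)$ and $\gamma=m^2$, and we set
\[
n=k^5,\qquad\eps=k^{-1/4},\qquad\kappa=\ell p(1+p).
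\]
Thus $p=\eps^4$, and $\kappa\to\lambda$ as $k\to\infty$.

\paragraph{The channel}
Independent uniformly random projections are asymptotically free~\cite{Voi91}. So for multiples $d$ of $k$ we can choose projections $P_1,\dots,P_n$ of rank $pd$ on $\CC^d$ such that $\tau(P_{x_1}\cdots P_{x_r})\to\tau(q_{x_1}\cdots q_{x_r})$ for every word as $d\to\infty$. The channel is $W_x=P_x/(pd)$ for $x\in[n]$.

We first check that $\SNS(W,k)\ge1-3p$ for large $d$. Let $\bar P=\frac1n\sum_xP_x$, and let $K$ be its spectral projection for $[0,\frac p{1-p}]$. We have $\tau((\bar P-p)^2)\to p(1-p)/n<p^6$ and $\frac p{1-p}-p\ge p^2$. By Chebyshev's inequality, $\tau(1-K)\le p^2$ for large $d$. The operators
\[
(1-p)KP_xK+\big(p-(1-p)K\bar PK\big)
\]
are feasible in~\eqref{eq:sdp-cq} with $\pi$ uniform, since the second summand lies between $0$ and $p$. Moreover $\tau(KP_xKP_x)\ge p-2\tau(1-K)$, so their value is at least $(1-p)(1-2p)$.

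We will show that $\SME(W,\ell)\le\gamma+o(1)$. Here and below, $o(1)$ is a quantity that tends to $0$, uniformly over all codes, when first $d\to\infty$ and then $k\to\infty$. Taking $d$ large enough for each $k$ then proves the theorem, as the matching lower bound is Theorem~\ref{thm:main}.

\paragraph{Reduction to operators of small rank}
Consider a code that uses a maximally entangled state. The encoder for message $i$ is a measurement with outcomes in $[n]$. If $\{O^i_x\}_x$ is its transpose and $\{\Lambda_i\}$ is the decoder, the success probability is $F_0/(\ell p)$, where
\[
F_0=\sum_{i,x}\tau\big(\Lambda_i\,(O^i_x\ox P_x)\big).
\]
For each $\zeta\in\{0,\frac1{nk},\dots,\frac{nk-1}{nk}\}^n$, take the spectral projection of $O^i_x$ for $(\zeta_x,1]$. Let $\Pi^i_x$ be the direct sum of these projections over all $\zeta$, and let $\Lambda_i$ act identically in each block. The average of the blocks of $\Pi^i_x$ lies between $O^i_x$ and $O^i_x+\frac1{nk}$. Hence replacing $O^i_x$ by $\Pi^i_x$ does not decrease $F_0$. Since the coordinates of a uniform $\zeta$ are independent, $L_i=\sum_x\Pi^i_x$ satisfies
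\[
\tau(L_i)\le1+p\qquad\text{and}\qquad\tau(L_i^2)\le(1+p)+(1+p)^2\le4 .
\]
Let $K_i$ be the spectral projection of $L_i$ for $[0,\eps^{-2}]$, and put
\[
E^i_x=K_i\Pi^i_xK_i,\qquad T_i=\sum_xE^i_x\ox P_x,\qquad F=\sum_i\tau(\Lambda_iT_i).
\]
We have $\Pi^i_x\le(1+\eps)E^i_x+(1+\eps^{-1})(1-K_i)\Pi^i_x(1-K_i)$ and $\tau(L_i(1-K_i))\le4\eps^2$. Therefore $F_0\le(1+\eps)F+8\eps\ell p$. Also $F\le\sum_i\tau(T_i)\le\kappa$. It now suffices to prove
\begin{align}\label{eq:goal}
F\le\lambda\gamma+o(1).
\end{align}
Let $Q_x$ project onto the sum of the ranges of $E^1_x,\dots,E^\ell_x$. The rank of $E^i_x$ is at most that of $\Pi^i_x$, so
\begin{align}\label{eq:flat}
0\le E^i_x\le Q_x,\qquad\sum_xE^i_x\le\eps^{-2},\qquad p\sum_x\tau(Q_x)\le\kappa .
\end{align}

\paragraph{A dominating operator in the free limit}
The next lemma concerns the operators $\hat T_i=\sum_xE^i_x\ox q_x$.

\begin{lemma}\label{lem:Z}
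Let $g>0$, $\theta=\frac g{1+g}$ and $\hat Z=1+\eps+\sum_xQ_x\ox(gq_x-p\theta)$. Then
\begin{enumerate}
\item[(a)] $\hat Z\ge\eps$ and $\tau(\hat Z^{-1})\le1$;
\item[(b)] $\hat Z\ge(1+g-\eps)\,\hat T_i$ for every $i$;
\item[(c)] $\tau(\log\hat Z)\le\eps+\kappa\big(\log(1+g)-\theta+\frac p{\eps-p}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma~\ref{lem:free} with $H_x=gQ_x$.

For (b), let $c=1+g-\eps$ and $H_x=gQ_x-cE^i_x$. The operator $E^i_x$ is supported on the range of $Q_x$, and $1+H_x\ge\eps$. For an eigenvalue $y\in[0,1]$ of $E^i_x$ on that range,
\[
\theta-\frac{g-cy}{1+g-cy}=\frac{cy}{(1+g)(1+g-cy)}\le\frac y\eps .
\]
Thus $\theta Q_x-\frac{H_x}{1+H_x}\le E^i_x/\eps$. By Lemma~\ref{lem:free} and~\eqref{eq:flat},
\[
\hat Z-c\,\hat T_i\ \ge\ \eps-p\sum_x\Big(\theta Q_x-\frac{H_x}{1+H_x}\Big)\ox1\ \ge\ \eps-p\,\eps^{-3}=0 .
\]

For (c), define $Z_r$ like $\hat Z$ but with the sum restricted to $x\le r$. Lemma~\ref{lem:free} gives $Z_{r-1}\ge\eps$ and $G:=(\id\ox\tau)(Z_{r-1}^{-1})\le1$. Let $Z'=Z_{r-1}-p\theta\,Q_r\ox1$. Then $Z'\ge(1-p/\eps)Z_{r-1}$, so $G':=(\id\ox\tau)(Z'^{-1})\le G+\frac p{\eps-p}$. Concavity of $X\mapsto\tau(\log X)$ gives
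\[
\tau(\log Z')-\tau(\log Z_{r-1})\le-p\theta\,\tau(Q_rG).
\]
Next, $Z_r=Z'+gV$ for the projection $V=Q_r\ox q_r$. We use multiplicativity of the Fuglede--Kadison determinant~\cite{FK52}, followed by the bound $\log(1+gy)\le\log(1+g)+\theta(y-1)$ on the range of $V$:
\[
\tau(\log Z_r)-\tau(\log Z')=\tau\big(\log(1+gVZ'^{-1}V)\big)\le\tau(V)\big(\log(1+g)-\theta\big)+\theta\,\tau(VZ'^{-1}).
\]
The entries of $Z'^{-1}$ are free from $q_r$, so $\tau(VZ'^{-1})=p\,\tau(Q_rG')$. Adding the two estimates,
\[
\tau(\log Z_r)-\tau(\log Z_{r-1})\le p\,\tau(Q_r)\Big(\log(1+g)-\theta+\frac p{\eps-p}\Big).
\]
The last factor is positive. Sum over $r$, and use $Z_0=1+\eps$ and~\eqref{eq:flat}.
\end{proof}

\paragraph{Back to finite dimension}
Fix $s>0$ and take $g=g_\lambda(s)$ and $\theta=\theta(s)=\frac g{1+g}$. Define $Z$ like $\hat Z$, with $P_x$ in place of $q_x$, and let $Y=\max(Z,\eps)^{-1}$ by functional calculus.

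The trace of a monomial in the contractions $E^i_x\ox1$, $Q_x\ox1$ and $1\ox P_x$ is a number of modulus at most $1$ times a moment of the $P_x$. So for a fixed polynomial in these operators, replacing $P_x$ by $q_x$ changes the trace by an amount that tends to $0$ as $d\to\infty$, uniformly over codes. By the Weierstrass theorem the same is true of
\[
\tau(Y),\qquad\tau(\log Y)\qquad\text{and}\qquad\tau\Big(\big(T_i^{1/2}YT_i^{1/2}-(1+g-\eps)^{-1}\big)_+\Big),
\]
since all the spectra involved lie in bounded intervals that depend only on $k$ and $g$. The free value of the third quantity is $0$, by Lemma~\ref{lem:Z}(b).

Let $H=\sum_iT_i\Lambda_iT_i$. Then $\tau(HY)=\sum_i\tau(A_i\,T_i^{1/2}YT_i^{1/2})$, where $A_i=T_i^{1/2}\Lambda_iT_i^{1/2}$ satisfies $0\le A_i\le\eps^{-2}$ and $\sum_i\tau(A_i)=F$. Recalling that $d\to\infty$ first, we conclude from Lemma~\ref{lem:Z} that
\[
\tau(Y)\le1+o(1),\qquad\tau(HY)\le\frac F{1+g}+o(1),\qquad-\tau(\log Y)\le\lambda\big(\log(1+g)-\theta\big)+o(1).
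\]
Positive definite matrices satisfy $\tau(\log X)\le\tau(XX')-\tau(\log X')-1$. With $X=1+H/(\gamma s)$ and $X'=sg\,Y$, this gives
\begin{align}\label{eq:logdet}
\tau\Big(\log\Big(1+\frac H{\gamma s}\Big)\Big)\le\Phi(s)+\Big(\frac F\gamma-\lambda\Big)\theta(s)+o(1),
\end{align}
where $\Phi(s)=sg-1-\log(sg)+\lambda\log(1+g)$. By~\eqref{eq:mp} this expression is stationary in $g$, so $\Phi'(s)=g-1/s$. It also vanishes as $s\to\infty$. Hence
\begin{align}\label{eq:transforms}
\Phi(s)=\int\log\Big(1+\frac ts\Big)d\mu_\lambda(t),\qquad\text{while by~\eqref{eq:mp}}\qquad\lambda\,\theta(s)=\int\frac t{s+t}\,d\mu_\lambda(t).
\end{align}

\paragraph{Integration over $s$}
By~\eqref{eq:flat}, $\tau(\hat T_i^2)\le(p+p^2\eps^{-2})\,\tau(\sum_xE^i_x)\le2p(1+p)$. So $\tau(H)\le\sum_i\tau(T_i^2)\le2\kappa+1$ once $d$ is large. The left side of~\eqref{eq:logdet} is then at most $\log(1+C/s)$ for a constant $C$ independent of $k$, $d$ and the code. The error term in~\eqref{eq:logdet} can therefore be taken between $0$ and $\log(1+C/s)+\lambda\theta(s)$, which is integrable against $ds/(\pi\sqrt s)$. By the reverse Fatou lemma, applied in $d$ and then in $k$, its integral is $o(1)$. Using~\eqref{eq:sqrt} and~\eqref{eq:transforms}, we obtain
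\begin{align}\label{eq:integrated}
\frac2m\,\tau(\sqrt H)\le2\lambda m+\Big(\frac F{m^2}-\lambda\Big)m+o(1).
\end{align}
Finally, $U=\sum_iT_i\Lambda_i$ is the product of the row $(T_i\Lambda_i^{1/2})_i$ and the column $(\Lambda_i^{1/2})_i$, and the column is a contraction. Thus $UU^*\le H$ and $F=\tau(U)\le\tau(\sqrt{UU^*})\le\tau(\sqrt H)$. Substituting in~\eqref{eq:integrated} gives $F/m\le\lambda m+o(1)$, which is~\eqref{eq:goal}. \qed

\section{The advantage of entanglement for classical channels}\label{sec:game}

For large $k$, inequality~\eqref{eq:bf} remains tight when the non-signaling box is replaced by a maximally entangled state.

\begin{theorem}\label{thm:game}
There are classical channels $W_r$ and numbers $\omega_r\to0$ such that, for $k=6^r$ and all $\ell\ge1$,
\[
\SME(W_r,k)=1\qquad\text{and}\qquad\Sc(W_r,\ell)\le\frac k\ell\big(1-e^{-\ell/k}\big)+2\sqrt{\omega_rk/\ell}.
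\]
Hence the supremum of $\SQ(W,k)/\Sc(W,k)$ over all classical channels $W$ and all $k$ is $\frac1{1-e^{-1}}$.
\end{theorem}

The construction applies the idea of Feige's reduction to maximum coverage~\cite{Fei98} to a game with a perfect entangled strategy. Other links between such games and channel coding can be found in~\cite{CLMW10,YK20,Man26}.

\begin{proof}
In the magic square game, the first player receives one of the six rows and columns of a $3\times3$ grid. She assigns bits to its cells, with even parity for a row and odd parity for a column. The second player receives a random cell of that line and must return the bit that she gave it. Two maximally entangled pairs of qubits suffice to win with certainty, whereas the classical value is less than $1$~\cite{CHTW04}. By the parallel repetition theorem~\cite{Raz98}, the classical value $\omega_r$ of $r$ parallel copies tends to $0$.

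In the repeated game, the first player has $k=6^r$ questions $v$ and the second has $9^r$ questions $u$. Each $u$ is compatible with a set $N(u)$ of $2^r$ questions $v$. For $v\in N(u)$, a valid answer $a$ to $v$ determines the winning answer $a|_u\in\{0,1\}^r$ to $u$. The inputs of $W_r$ are the valid pairs $(v,a)$, and its outputs are the pairs $(u,z)$ with $z:\{0,1\}^r\to N(u)$. On input $(v,a)$, the output is uniform among the pairs with $z(a|_u)=v$. These form a fraction $(2^r/6^r)\,2^{-r}=1/k$ of all outputs.

To send $v$ with entanglement, the sender plays the game on question $v$, obtains $a$, and transmits $(v,a)$. The receiver gets $(u,z)$, plays on question $u$, obtains $b=a|_u$, and outputs $z(b)=v$.

Without assistance, an optimal encoder is deterministic and an optimal decoder uses maximum likelihood. So $\Sc(W_r,\ell)$ is $k/\ell$ times the largest fraction of outputs reachable from a set $\mathcal C$ of at most $\ell$ inputs~\cite[Proposition 2.1]{BF18}. Put $\lambda=\ell/k$ and $\mathcal C_v=\{a:(v,a)\in\mathcal C\}$. Let $y_{u,b}$ be the fraction of $v\in N(u)$ for which some $a\in\mathcal C_v$ has $a|_u=b$. Write $y_u=\sum_by_{u,b}$ and $y^*_u=\max_by_{u,b}$. For uniform $u$ we have $\E\,y_u\le\lambda$. The values of a uniform $z$ are independent, so given $u$ the output $(u,z)$ is unreachable with probability
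\[
\prod_b(1-y_{u,b})\ \ge\ e^{-y_u}\prod_b(1-y_{u,b}^2)\ \ge\ e^{-y_u}(1-y_uy_u^*)\ \ge\ e^{-y_u}-y^*_u .
\]
By Jensen's inequality, the reachable fraction is at most $1-e^{-\lambda}+\E\,y^*_u$.

To bound the last term, consider the following classical strategy. The first player answers with a uniform element of $\mathcal C_v$ if this set is nonempty, and the second with a $b$ that maximizes $y_{u,b}$. For any $M>0$, at most a fraction $\lambda/M$ of the questions $v$ have $|\mathcal C_v|>M$. Hence $\omega_r\ge\frac1M(\E\,y^*_u-\lambda/M)$. The choice $M=\sqrt{\lambda/\omega_r}$ gives $\E\,y^*_u\le2\sqrt{\lambda\omega_r}$, which proves the bound on $\Sc(W_r,\ell)$. The final assertion follows by taking $\ell=k$ and using~\eqref{eq:bf}.
\end{proof}

\section{Discussion}

Independent codewords collide according to a Poisson law, and this is the source of the constant $1-e^{-1}$. Entanglement allows that law to be replaced by its free counterpart $\mu_\lambda$. The resulting constant is better, and it does not depend on the channel being classical.

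Three questions remain. The first is whether Theorem~\ref{thm:tight} holds for $\SQ$. Our rank count uses the fact that the receiver's marginal is maximally mixed. The second is whether $\frac{64}{9\pi^2}$ is also optimal when only classical channels are considered. The third is the worst ratio $\Sc(W,k)/\SNS(W,k)$ for classical-quantum channels, which by Proposition~\ref{prop:greedy} and~\cite{BF18} lies between $\frac12$ and $1-e^{-1}$.

\appendix

\section{The function $\gamma$}\label{app:gamma}

The substitution $t=|1+\sqrt\lambda\,e^{i\varphi}|^2$ gives
\[
m(\lambda)=\frac1\pi\int_0^\pi\frac{1-\cos2\varphi}{|1+\sqrt\lambda\,e^{i\varphi}|}\,d\varphi ,
\]
so $m(\lambda)=m(1/\lambda)/\sqrt\lambda$. For $\lambda<1$, expand $(1+\sqrt\lambda\,e^{\pm i\varphi})^{-1/2}$ with coefficients $c_j=\binom{-1/2}j$ to get
\[
m(\lambda)=1+\sum_{j\ge1}(c_j^2-c_{j-1}c_{j+1})\lambda^j.
\]
Since $c_{j-1}c_{j+1}=c_j^2\,\frac{j(2j+1)}{(2j-1)(j+1)}$, this is~\eqref{eq:series}. The case $\lambda=1$ follows by continuity.

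Let $\lambda\le1$ and $b=\frac78-\frac8{3\pi}<0.0262$. The nonconstant terms of~\eqref{eq:series} are negative and $m(1)=\frac8{3\pi}$, so $m(\lambda)\ge1-\lambda/8-b\lambda^2$. Therefore
\[
\gamma(\lambda)\ge1-\frac\lambda4-\Big(2b-\frac1{64}\Big)\lambda^2\ge1-0.287\lambda .
\]
On the other hand, for $3\le\ell\le k$ we have $p\le1/\ell$, and
\[
\beta(k,\ell)=\frac1\ell\sum_{i=0}^{\ell-1}(1-p)^i\le1-\frac{(\ell-1)p}2+\frac{(\ell-1)(\ell-2)p^2}6\le1-\frac{\ell p}3\Big(1-\frac1{\ell^2}\Big)\le1-\frac8{27}\,\ell p .
\]
This proves~\eqref{eq:compare}.

\end{document}
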